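\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}

\title{Short proofs of return probability estimates for stable-like random walks on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saloff-Coste and Zhang proved that a symmetric random walk on a group of growth degree $d$ has return probability $O(n^{-d/\alpha})$ if its step law is bounded below by an $\alpha$-stable-like law on a positive fraction of each scale. We deduce this in a few lines from an elementary inequality, valid for every probability measure on every countable group. We also give short proofs of their theorems on coordinate-wise and multi-strength measures, including the nilpotent geometry on which these rest.
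\end{abstract}

\section{Introduction}

Long jumps make a random walk less likely to be found at its starting point. Saloff-Coste and Zhang \cite{SZ} quantify this effect for three families of stable-like walks on groups of polynomial volume growth. This note gives simpler proofs of their three theorems. The main simplification concerns the first one, whose proof is contained in Section \ref{sec:L} and can be read on its own.

\subsection{Random walks with long jumps}

We write $\mu^{(n)}$ for the $n$-th convolution power of a probability measure $\mu$ on a countable group $G$. The relation $\preccurlyeq$ is inequality up to a constant factor, and $\asymp$ is its two-sided version. Constants depend on the group and the measure, but never on the time, the scale, the function or the group element under consideration. For a finite set or tuple $S$, the word-length on $\langle S\rangle$ is $|\cdot|_S$. A finitely generated group with word-length $|\cdot|$ has growth degree $d$ if its balls of radius $r\ge1$ have $\asymp r^d$ elements. For real $f\in\ell^2(G)$ and symmetric $\mu$, put
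$$D_f(h)=\Big(\sum_{g\in G}|f(gh)-f(g)|^2\Big)^{1/2},\qquad
\E_\mu(f,f)=\frac12\sum_{h\in G}\mu(h)D_f(h)^2 .$$
A pseudo-Poincar\'e inequality is a bound for $D_f(h)^2$ in terms of $\E_\mu(f,f)$. By density, it makes no difference whether it is stated for finitely supported $f$ or for all $f\in\ell^2(G)$.

The upper bounds of \cite{SZ} go from a pseudo-Poincar\'e inequality to a Nash inequality, and then to the decay of $\mu^{(n)}(e)$. For the first family, the starting point is a count of the elements that are products of two long jumps in many ways. For the other two, it is the theory of approximate coordinates and weighted volume growth developed in \cite{SCZ,CKSWZ}, on which the sequel \cite{SZ2} also relies.

An older method, due to Varopoulos \cite{Var} and Saloff-Coste \cite{SC} and revisited by Bendikov and Saloff-Coste \cite{BSC}, treats convex combinations of bounded densities. Its principle is that a convolution is bounded by the supremum of its flattest factor. This is the closest earlier work to Section \ref{sec:L}, and it could be applied to the first family after a suitable decomposition of $\mu$. Our Theorem \ref{thm:key} rests on the same principle, but needs no decomposition.

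\subsection{The results}

\begin{theo}\label{thm:1}
Let $\mu$ be a probability measure on a countable group $G$, and let $\alpha,\epsilon>0$, $d\ge0$ and $A>1$. Suppose that there are sets $M_k\subset G$, $k\ge1$, with
\begin{equation}\label{L}
\card(M_k)\succcurlyeq A^{kd}\qquad\text{and}\qquad \mu\ge\epsilon A^{-k(\alpha+d)}\ \text{ on }M_k .
\end{equation}
Then $\sup_{x\in G}\mu^{(n)}(x)\preccurlyeq n^{-d/\alpha}$.
\end{theo}

Condition $(\mathcal L_\alpha)$ of \cite{SZ} is (\ref{L}) for a symmetric measure, together with the requirement that $|g|\asymp A^k$ on $M_k$. Thus Theorem \ref{thm:1} contains \cite[Theorem 1.3]{SZ}. It also shows that symmetry, the growth of $G$, the location of the sets $M_k$ and the restriction $\alpha<2$ play no role there.

For the second family, fix a tuple $S=(s_1,\dots,s_k)$ in $G$ and a probability measure $\psi$ on $\Z^k$. Put $\pi(\bar a)=s_1^{a_1}\cdots s_k^{a_k}$. The coordinate-wise measure $\nu_{\psi,S}$ is the law of $\pi(\bar a)^{\pm1}$, where $\bar a$ has law $\psi$ and the sign is fair and independent of $\bar a$.

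\begin{theo}[{\cite[Theorem 1.4]{SZ}}]\label{thm:2}
Let $\alpha\in(0,2)$, assume $\psi(\bar a)\succcurlyeq(1+\|\bar a\|)^{-\alpha-k}$, and write $\nu=\nu_{\psi,S}$.
\begin{enumerate}
\item For $s\in S$ and $n\in\Z$, we have $D_f(s^n)^2\preccurlyeq|n|^\alpha\E_\nu(f,f)$.
\item If $G$ is nilpotent, then $D_f(h)^2\preccurlyeq|h|_S^\alpha\,\E_\nu(f,f)$ for $h\in\langle S\rangle$.
\item If $G=\langle S\rangle$ is nilpotent of growth degree $d$, then $\nu^{(n)}(e)\preccurlyeq n^{-d/\alpha}$. When also $\psi(\bar a)\asymp(1+\|\bar a\|)^{-\alpha-k}$, we have $\nu^{(n)}(e)\asymp n^{-d/\alpha}$.
\end{enumerate}
\end{theo}

The third family mixes jumps of different strengths along several subgroups. For a finite set $\Sigma\subset G$ and a symmetric probability measure $\nu$, consider the following conditions. The sum in the first is the tail of $\nu$ plus its normalized truncated second moment.
\begin{description}
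\item[$(\mathcal U_{\Sigma,\alpha})$] $\supp\nu\subset\langle\Sigma\rangle$, and $\sum_h\nu(h)\min\{1,|h|_\Sigma^2/r^2\}\preccurlyeq r^{-\alpha}$ for $r\ge1$.
\item[$(\mathcal{PP}_{\Sigma,\alpha})$] $D_f(h)^2\preccurlyeq|h|_\Sigma^\alpha\,\E_\nu(f,f)$ for $h\in\langle\Sigma\rangle$.
\end{description}

\begin{theo}[{\cite[Theorem 4.1]{SZ}}]\label{thm:3}
Let $G$ be finitely generated of polynomial growth. Given finite sets $\Sigma_1,\dots,\Sigma_k\subset G$ and $\alpha_1,\dots,\alpha_k\in(0,2)$, there is $\gamma\ge0$ such that the following holds for every convex combination $\mu=\sum_1^kp_i\nu_i$, $p_i>0$, of symmetric probability measures.
\begin{enumerate}
\item If each $\nu_i$ satisfies $(\mathcal U_{\Sigma_i,\alpha_i})$, then $\mu^{(2n)}(e)\succcurlyeq n^{-\gamma}$.
\item If each $\nu_i$ satisfies $(\mathcal{PP}_{\Sigma_i,\alpha_i})$ and $\bigcup_i\Sigma_i$ generates $G$, then $\mu^{(2n)}(e)\preccurlyeq n^{-\gamma}$.
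\end{enumerate}
\end{theo}

We obtain the same explicit $\gamma$ as \cite{SZ}. For Theorems \ref{thm:2} and \ref{thm:3}, the saving comes from giving each word an additive cost at each time scale. The commutator collection process then reduces to the inequality $(1+1/x)^{\lambda x}\le\exp(\lambda)$, and the cost itself provides the test functions. No result of \cite{SZ,SCZ,CKSWZ} is used. Beyond textbook facts we need only Gromov's theorem, and only for Theorem \ref{thm:3}, where it already enters the formula for $\gamma$.

\section{Measures satisfying $(\mathcal L_\alpha)$}\label{sec:L}

The idea is to lower every atom of $\mu$ by the same amount $t$, and to record the mass that remains.

\begin{theo}\label{thm:key}
Let $\mu$ be a probability measure on a countable group $G$, and put $m(t)=\sum_{g\in G}(\mu(g)-t)_+$. For all $x\in G$ and $n\ge2$,
$$\mu^{(n)}(x)\le n\int_0^1m(t)^{n-1}\,dt .$$
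\end{theo}

We first apply this inequality, and then prove it.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Put $t_k=\epsilon A^{-k(\alpha+d)}$. Given $t\in(0,1]$, the least $k\ge1$ with $t_k\le t$ satisfies $t_k\asymp t$. Hence
$$1-m(t)=\sum_{g\in G}\min\{\mu(g),t\}\ge t_k\card(M_k)\succcurlyeq A^{-k\alpha}\asymp t^{\alpha/(\alpha+d)} .$$
By Theorem \ref{thm:key}, there are $c,C>0$ such that, for $n\ge2$,
\[
\mu^{(n)}(x)\le n\int_0^\infty\exp\big(-c(n-1)t^{\alpha/(\alpha+d)}\big)\,dt=Cn(n-1)^{-1-d/\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Fix $g_1,\dots,g_n\in G$. The function $t\mapsto\prod_j(\mu(g_j)-t)_+$ is continuous, piecewise polynomial, and zero at $t=1$. Integrating its derivative gives
$$\mu(g_1)\cdots\mu(g_n)\le\sum_{i=1}^n\int_0^1\prod_{j\ne i}(\mu(g_j)-t)_+\,dt .$$
Sum over all tuples with $g_1\cdots g_n=x$. The left side becomes $\mu^{(n)}(x)$. For each $i$, the entries $g_j$ with $j\ne i$ range freely over $G$ and determine $g_i$. So each of the $n$ terms on the right becomes $\int_0^1m(t)^{n-1}dt$.
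\end{proof}

\begin{rem}
Equality holds at $x=e$ when $\mu$ is uniform on a finite subgroup.
\end{rem}

\section{Coordinate-wise stable-like measures}

We prepare two tools, which will serve for Theorem \ref{thm:3} as well. Since translations are isometries of $\ell^2(G)$, we have
$$D_f(h^{-1})=D_f(h),\qquad D_f(hh')\le D_f(h)+D_f(h').$$
These two properties will be used without comment.

\subsection{Pseudo-Poincar\'e inequalities and test functions}

The first tool is standard. Part (a) is Nash's method (see \cite{VSCC}), and part (b) is the test function method (see \cite{CG}). We include direct proofs.

\begin{lem}\label{lem:crit}
Let $\mu$ be a symmetric probability measure on $G$, and let $\gamma\ge0$.
\begin{itemize}
\item[(a)] Suppose that for each $t\ge1$ there is a finite set $U_t$ with $\card(U_t)\succcurlyeq t^\gamma$, on which $D_f^2\preccurlyeq t\,\E_\mu(f,f)$ for all $f$. Then $\mu^{(n)}(e)\preccurlyeq n^{-\gamma}$.
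\item[(b)] Suppose that for each $t\ge1$ there is a function $f$ with
$$\card(\supp f)\preccurlyeq t^\gamma\preccurlyeq\|f\|_2^2,\qquad
\sum_h\mu(h)\sup_g|f(gh)-f(g)|^2\preccurlyeq 1/t .$$
Then $\mu^{(2n)}(e)\succcurlyeq n^{-\gamma}$.
\end{itemize}
\end{lem}

\begin{proof}
The operator $Pf=f*\mu$ is a self-adjoint contraction of $\ell^2(G)$, and $\E_\mu(f,f)=\langle f-Pf,f\rangle$.

(a) We may assume $\gamma>0$. Let $\phi=(\delta_e+\mu)/2$, $f=\phi^{(n)}$ and $u_n=\phi^{(2n)}(e)=\|f\|_2^2$. The operator $Q=(I+P)/2$ satisfies $Q^2\le Q$, so
$$\E_\mu(f,f)\le2\langle f-Q^2f,f\rangle=2(u_n-u_{n+1}).$$
Moreover $D_f(h)^2=2(u_n-\phi^{(2n)}(h))$, and some $h\in U_t$ has $\phi^{(2n)}(h)\le1/\card(U_t)$. Therefore, for some $C\ge1$,
$$u_n\le Ct^{-\gamma}+Ct(u_n-u_{n+1}).$$
The choice $t=(2C/u_n)^{1/\gamma}$ gives $u_n-u_{n+1}\ge cu_n^{1+1/\gamma}$. By convexity, $u_{n+1}^{-1/\gamma}-u_n^{-1/\gamma}\ge c/\gamma$, so $u_n\preccurlyeq n^{-\gamma}$. Finally, $\mu^{(j)}(e)\le\mu^{(i)}(e)$ whenever $i$ is even and $j\ge i$. Keeping the even terms in the binomial expansion of $u_n$ gives $\mu^{(j)}(e)\le2u_n$ for $j\ge2n$.

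(b) The hypotheses give $\E_\mu(f,f)\le C\|f\|_2^2/t$ for some $C\ge1$. Take $t=4Cn$. Since $\lambda^{2n}\ge1-2n(1-\lambda)$ on $[-1,1]$,
$$\tfrac12\|f\|_2^2\le\|f\|_2^2-2n\E_\mu(f,f)\le\|f*\mu^{(n)}\|_2^2\le\|f\|_1^2\,\mu^{(2n)}(e).$$
It remains to use $\|f\|_1^2\le\card(\supp f)\|f\|_2^2$.
\end{proof}

\subsection{Weight systems}\label{sec:w}

Let $N$ be a nilpotent group generated by a finite family $T$, repetitions allowed, and give each $s\in T$ a weight $w(s)>0$. Write $[y,x]=y^{-1}x^{-1}yx$. A \emph{letter} is a symbol $s^{\pm1}$, $s\in T$, or a formal iterated commutator of such symbols. Following \cite{SCZ}, set $w(s^{-1})=w(s)$ and $w([y,x])=w(y)+w(x)$. We discard the letters that equal $e$ in $N$. Finitely many remain, and they come in inverse pairs of equal weight, because $[y,x]^{-1}=[x,y]$.

For $v>0$, let $N_v$ and $N_{v+}$ be the subgroups generated by the letters of weight $\ge v$ and $>v$, respectively. The identity
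\begin{equation}\label{conj}
x^{-1}yx=y\,[y,x]
\end{equation}
shows that they are normal. Then $[N_u,N_v]\subset N_{u+v}$, since the generators commute modulo $N_{u+v}$. So $\Gamma_v=N_v/N_{v+}$ is an abelian group, generated by the letters of weight $v$. By the identity $[gg',h]=g'^{-1}[g,h]g'\,[g',h]$, the commutator induces bi-additive maps $\Gamma_u\times\Gamma_v\to\Gamma_{u+v}$. Let $r_v$ be the torsion-free rank of $\Gamma_v$, and put
\begin{equation}\label{gamma}
\gamma=\sum_vv\,r_v .
\end{equation}

Given $t\ge1$, the \emph{cost} of a word is the sum of $t^{-w(x)}$ over its letters $x$, counted with multiplicity. Let $\ell_t(g)$ be the least cost of a word representing $g$. The function $\ell_t$ is symmetric and subadditive. Put $B_t(L)=\{g\in N:\ell_t(g)\le L\}$. In this subsection, implied constants may depend on $L$, but not on $t$.

\begin{theo}\label{thm:geo}
Fix $L\ge1$. Then $\card(B_t(L))\asymp t^\gamma$, and each element of $B_t(L)$ is a product of $O(1)$ powers $s^a$ with $s\in T$ and $|a|\le t^{w(s)}$.
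\end{theo}

This is a version of \cite[Theorems 2.10 and 3.2]{SCZ}. The plan of working through the quotients $\Gamma_v$ one at a time goes back to Bass \cite{Bass} and Guivarc'h \cite{Gui}. What shortens the proof is the next lemma, in which only one number has to be tracked during collection.

\begin{lem}\label{lem:collect}
Every $g\in B_t(L)\cap N_v$ is represented by a word of cost $O(1)$ whose letters all have weight at least $v$.
\end{lem}

\begin{proof}
We remove the finitely many weights $u<v$ in increasing order. Suppose that $g$ is represented by a word $\theta$ of cost $O(1)$ in letters of weight $\ge u$. Let $x_1^{\pm1},\dots,x_m^{\pm1}$ be all the letters of weight $u$, and let $\bar a\in\Z^m$ list their exponent sums in $\theta$. Then $\|\bar a\|=O(t^u)$. Since $g\in N_{u+}$, the vector $\bar a$ lies in the kernel of the natural map $\Z^m\to\Gamma_u$.

Fix a basis $(\rho_i)$ of this kernel. For each $i$, fix a word $\theta_i$ in letters of weight $\ge u$ that represents $e$ and has exponent sums $\rho_i$. It exists by the definition of the kernel, and it costs $O(t^{-u})$. We have $\bar a=\sum b_i\rho_i$ with $b_i=O(t^u)$. Replacing $\theta$ by $\theta\prod_i\theta_i^{-b_i}$, we may assume that $\bar a=0$, the cost $\lambda$ of $\theta$ being still $O(1)$.

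Let $x=x_1$, and let $y_1\cdots y_p$ be the word left when all occurrences of $x^{\pm1}$ are deleted from $\theta$. As the exponent sum of $x$ is zero,
$$g=\prod_{j=1}^px^{-c_j}y_jx^{c_j}\qquad\text{with }|c_j|\le\lambda t^u .$$
By (\ref{conj}), conjugating a word by $x^{\pm1}$ amounts to inserting $[y,x^{\pm1}]$ after each of its letters $y$. This multiplies its cost by at most $1+t^{-u}$. Hence $g$ is represented by a word of cost at most
$$\lambda(1+t^{-u})^{\lambda t^u}\le\lambda\exp(\lambda),$$
obtained from $y_1\cdots y_p$ by inserting letters of weight $>u$. The letters $x_1^{\pm1}$ have disappeared, and $x_2,\dots,x_m$ still have exponent sum zero. Remove them in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
By Lemma \ref{lem:collect}, each $g\in B_t(L)\cap N_v$ satisfies
\begin{equation}\label{layer}
g\equiv\prod_{w(x)=v}x^{a_x}\pmod{N_{v+}},\qquad a_x=O(t^v).
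\end{equation}
This leaves $O(t^{vr_v})$ possible images in $\Gamma_v$, so
$$\card(B_t(L)\cap N_v)\preccurlyeq t^{vr_v}\card(B_t(2L)\cap N_{v+}).$$
Iterating over the weights gives $\card(B_t(L))\preccurlyeq t^\gamma$. Conversely, choose for each $v$ a set of $r_v$ letters of weight $v$ that are independent in $\Gamma_v$. List all the chosen letters as $x_1,\dots,x_m$, by nondecreasing weight. The products $x_1^{a_1}\cdots x_m^{a_m}$ with $|a_i|\le t^{w(x_i)}/m$ lie in $B_t(1)$. They are distinct, as the exponents can be read off successively in the groups $\Gamma_v$. Hence $\card(B_t(1))\succcurlyeq t^\gamma$.

Call an element \emph{short} if it is a product of $O(1)$ powers as in the statement. We claim that, for a letter $x$ of weight $v$ and $a=O(t^v)$, the class of $x^a$ in $\Gamma_v$ has a short representative. This is clear if $x=s^{\pm1}$. If $x=[y,z]$, write $a=bq+c$ with $q=\lfloor t^{w(z)}\rfloor$ and $0\le c<q$, so that $b=O(t^{w(y)})$. By bi-additivity,
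$$x^a\equiv[y^b,z^q]\,[y,z^c]\pmod{N_{v+}} .$$
By induction on the length of the commutator, the four entries on the right can be replaced by short representatives of their classes. This proves the claim.

Short elements have $\ell_t=O(1)$. So the claim and (\ref{layer}) express each element of $B_t(L)\cap N_v$ as a short element times an element of $B_t(O(1))\cap N_{v+}$. Iterating over the weights finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Write $\E=\E_\nu(f,f)=\frac12\sum_{\bar a}\psi(\bar a)D_f(\pi(\bar a))^2$.

\begin{proof}[Proof of (1)]
We keep the induction on coordinates of \cite{SZ}, whose one-dimensional form is in \cite[Section 4]{SCZ2}, but use a single point of a finite box. Let $r\ge1$ be an integer and $Q_r=\{-r,\dots,r\}^k$. Since $\psi\succcurlyeq r^{-\alpha-k}$ on $Q_{2r}$,
$$\sum_{\bar a\in Q_{2r}}D_f(\pi(\bar a))^2\preccurlyeq r^{\alpha+k}\E .$$
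Fix $j$ and $|n|\le r$, and let $\bar a'$ denote $\bar a$ with $n$ added to its $j$-th entry. By averaging, some $\bar a\in Q_r$ satisfies $D_f(\pi(\bar a))+D_f(\pi(\bar a'))\le C(r^\alpha\E)^{1/2}$. With $u=s_1^{a_1}\cdots s_{j-1}^{a_{j-1}}$, we have $s_j^n=u^{-1}\pi(\bar a')\pi(\bar a)^{-1}u$. So the numbers $m_j=\max_{|n|\le r}D_f(s_j^n)$ satisfy
$$m_j\le C(r^\alpha\E)^{1/2}+2(m_1+\dots+m_{j-1}),$$
and therefore $m_j\le3^{j-1}C(r^\alpha\E)^{1/2}$.
\end{proof}

\begin{proof}[Proof of (2)]
For $h\ne e$, apply Theorem \ref{thm:geo} with $N=\langle S\rangle$, $T=S$, $w=1$ on $S$ and $t=|h|_S$. It writes $h$ as a product of $O(1)$ powers $s^a$ with $|a|\le|h|_S$. Apply (1) to each of them.
\end{proof}

\begin{proof}[Proof of (3)]
We use Lemma \ref{lem:crit} with $\gamma=d/\alpha$, and put $r=t^{1/\alpha}$. By (2), part (a) applies with $U_t$ the ball of radius $r$. For the lower bound take $f(g)=(2-|g|_S/r)_+$. The size of its support and $\|f\|_2^2$ are both $\asymp r^d$. Since $|\pi(\bar a)|_S\le\sqrt k\,\|\bar a\|$ and $\alpha<2$,
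$$\sum_h\nu(h)\sup_g|f(gh)-f(g)|^2\preccurlyeq\sum_{\bar a\in\Z^k}\frac{\min\{1,\|\bar a\|^2/r^2\}}{(1+\|\bar a\|)^{\alpha+k}}\preccurlyeq r^{-\alpha}=\frac1t .$$
Part (b) gives the bound at even times. Odd times follow because $\nu(e)>0$.
\end{proof}

\section{Multi-strength stable-like measures}

By Gromov's theorem \cite{Gro}, a finitely generated group $G$ of polynomial growth has a normal nilpotent subgroup $N$ of finite index. Let $X\ni e$ be a set of coset representatives. Put $H_i=\langle\Sigma_i\rangle$ for $1\le i\le k$, and also $H_0=G$ and $\alpha_0=2$. By Schreier's lemma, a finite index subgroup of a finitely generated group is finitely generated, and its word-length is comparable to that of the larger group. So we can fix a finite generating set $S_i$ of $N\cap H_i$ for each $i$.

We use the weight system of \cite{CKSWZ,SZ}. The family $T$ consists of the elements
$$xsx^{-1}\quad(x\in X,\ s\in S_i,\ 0\le i\le k),\qquad\text{with weight }1/\alpha_i .$$
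Define $\ell_t$ and $B_t$ as in Section \ref{sec:w}, and $\gamma$ by (\ref{gamma}).

\begin{proof}[Proof of Theorem \ref{thm:3}]
(1) Define $f(zx)=(2-\ell_t(z))_+$ for $z\in N$ and $x\in X$. By Theorem \ref{thm:geo}, $\card(\supp f)\asymp\|f\|_2^2\asymp t^\gamma$.

Let $i\ge1$ and $h\in H_i$. Write $h=h'y$, where $y$ lies in a fixed finite set, $h'\in N\cap H_i$ and $|h'|_{S_i}\preccurlyeq|h|_{\Sigma_i}$. For $x\in X$, write $xy=z'x'$ with $z'\in N$ and $x'\in X$. Then
$$zxh=z\,(xh'x^{-1})\,z'\,x' .$$
By the choice of $T$, $\ell_t(xh'x^{-1})\preccurlyeq|h|_{\Sigma_i}t^{-1/\alpha_i}$. Also $\ell_t(z')\preccurlyeq t^{-1/2}$, because $z'$ takes finitely many values and all weights are at least $1/2$. As $0\le f\le2$, it follows that
$$\sup_g|f(gh)-f(g)|^2\preccurlyeq\min\{1,|h|_{\Sigma_i}^2t^{-2/\alpha_i}\}+1/t .$$
By $(\mathcal U_{\Sigma_i,\alpha_i})$ with $r=t^{1/\alpha_i}$, the $\nu_i$-average of the right side is $\preccurlyeq1/t$. Apply Lemma \ref{lem:crit}(b).

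(2) Write $\E=\E_\mu(f,f)\ge p_i\E_{\nu_i}(f,f)$. Since the sets $\Sigma_i$ together generate $G$, each fixed $g\in G$ satisfies $D_f(g)^2\le C_g\E$. For $s\in S_i$ and $a\in\Z$ we have $D_f(s^a)^2\preccurlyeq|a|^{\alpha_i}\E$. This follows from $(\mathcal{PP}_{\Sigma_i,\alpha_i})$ if $i\ge1$, and from $D_f(s^a)\le|a|D_f(s)$ if $i=0$. Hence $D_f(xs^ax^{-1})^2\preccurlyeq t\E$ for $x\in X$ and $|a|\le t^{1/\alpha_i}$. By Theorem \ref{thm:geo}, Lemma \ref{lem:crit}(a) applies with $U_t=B_t(1)$.
\end{proof}

\end{document}
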